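\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\step}[1]{\par\smallskip\textit{#1}}

\title[Thin-film bounds for $\Acal$-free vector fields]
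{An elementary proof of the thin-film bounds for functionals on
$\Acal$-free vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kreisbeck and Rindler that bounds the
thin-film $\Gamma$-limit of integral functionals on $\Acal$-free vector fields
from above and below. Hypotheses and conclusions are unchanged. The lower bound
comes from Fatou's lemma and a truncation. For the upper bound we reduce the
limit field and its microstructure to finitely many plane waves, and correct
each wave by an explicit formula. No Young measures, decomposition lemmas,
Fourier multiplier theorems or relaxation theorems are used.

\medskip\noindent
\textsc{MSC (2020):} 49J45 (primary); 35E99, 74K35.

\noindent
\textsc{Keywords:} thin films, $\Acal$-quasiconvexity, $\Gamma$-convergence,
plane waves.
\end{abstract}

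\maketitle

\section{Introduction}

Let $\omega\subset\subset(0,1)^{d-1}$ be a Lipschitz domain. On a film
$\omega\times(0,\eps)$, consider vector fields in the kernel of
\[
  \Acal=\Acal'+A^{(d)}\partial_d,\qquad
  \Acal'=\sum_{k=1}^{d-1}A^{(k)}\partial_k,\qquad
  A^{(1)},\dots,A^{(d)}\in\R^{l\times m}.
\]
The problem is to describe the energy of such fields as $\eps\downarrow0$.
For gradients it goes back to Le~Dret and Raoult~\cite{LR95}, and
Bouchitt\'e, Fonseca and Mascarenhas~\cite{BFM09} studied the version that
retains the Cosserat vector. Kr\"omer~\cite{Kro12} solved it for
divergence-free fields. Kreisbeck and Rindler~\cite{KR15} treated a general
class of operators within the framework of Fonseca and M\"uller~\cite{FM99}.
The purpose of this paper is to prove their main theorem by elementary means.

Stretching the film to $\Omega_1=\omega\times(0,1)$ replaces $\Acal$ by an
operator $\Acal_\eps$. This operator and its limit are
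\[
  \Acal_\eps=\Acal'+\eps^{-1}A^{(d)}\partial_d,\qquad
  \Acal_0=(I-\Pi)\Acal'+A^{(d)}\partial_d .
\]
Here $\Pi\in\R^{l\times l}$ is diagonal, with $\Pi_{ii}=1$ if the $i$th row of
$A^{(d)}$ is non-zero and $\Pi_{ii}=0$ otherwise. For $\eps\ge0$ let
$\Ucal_\eps$ be the space of all $u\in L^p(\Omega_1;\R^m)$ with
$\Acal_\eps u=0$ in $\Omega_1$ in the sense of distributions, where
$1<p<\infty$. The energy density is a Carath\'eodory function
$f\colon\Omega_1\times\R^m\to\R$ such that, for some $c,C>0$,
\begin{equation}\label{growth}
  c|v|^p-C\le f(x,v)\le C(1+|v|^p)
  \qquad\text{for a.e.\ $x$ and all $v$.}
\end{equation}
With $Q=(0,1)^d$, its envelopes are
\begin{align}
  \Qcal_\Acal f(x,v)
  &=\inf\Bigl\{\int_Q f(x,v+w(y))\dd y:\ \Acal w=0\Bigr\},\label{QA}\\
  \Qcal^\eta_{\Acal_0}f(x,v)
  &=\inf\Bigl\{\int_Q f(x,v+w(y))\dd y:\
     \|\Acal_0w\|_{W^{-1,1}(\T^d)}\le1/\eta\Bigr\},\label{Qeta}
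\end{align}
and $\Qcal^\infty_{\Acal_0}f=\sup_{\eta>0}\Qcal^\eta_{\Acal_0}f$. Both infima
run over smooth fields $w$ of mean zero on the torus $\T^d=\R^d/\Z^d$. Finally,
put
\[
  F_\eps[u]=\int_{\Omega_1}f(x,u(x))\dd x\quad(u\in\Ucal_\eps,\ \eps>0),\qquad
  F_0[u]=\int_{\Omega_1}\Qcal_\Acal f(x,u(x))\dd x\quad(u\in\Ucal_0),
\]
and extend these functionals by $+\infty$ to $L^p(\Omega_1;\R^m)$. The four
assumptions on $\Acal$ in the following statement are those of~\cite{KR15};
they are recalled in Section~\ref{sec:ass}.

\begin{theorem}[{Kreisbeck and Rindler \cite[Theorem~1.1]{KR15}}]\label{main}
Suppose that \eqref{growth} and Assumptions~\ref{A1}--\ref{A4} hold, and let
$\eps_j\downarrow0$.
\begin{itemize}
\item[(i)] If $u_j\in\Ucal_{\eps_j}$ and $u_j\weakly u$ in
$L^p(\Omega_1;\R^m)$, then $u\in\Ucal_0$ and
\[
  \int_{\Omega_1}\Qcal^\infty_{\Acal_0}f(x,u(x))\dd x
  \le\liminf_{j\to\infty}F_{\eps_j}[u_j].
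\]
\item[(ii)] Every $u\in\Ucal_0$ is the weak $L^p$-limit of fields
$u_j\in\Ucal_{\eps_j}$ with
\[
  \limsup_{j\to\infty}F_{\eps_j}[u_j]
  \le\int_{\Omega_1}\Qcal_\Acal f(x,u(x))\dd x .
\]
\end{itemize}
In particular, when $\Qcal_\Acal f=\Qcal^\infty_{\Acal_0}f$, the functionals
$F_\eps$ $\Gamma$-converge to $F_0$ in the weak topology of
$L^p(\Omega_1;\R^m)$.
\end{theorem}

The only earlier proof known to us is the original one. There, (i) is obtained
by localizing a Young measure with the help of a decomposition lemma. For (ii),
the field $u$ is first approximated strongly by $\Acal_\eps$-free fields,
using Fourier multiplier projections and an analysis of the limit of their
symbols. The microstructure is then supplied by the relaxation theorem of
Braides, Fonseca and Leoni~\cite{BFL00}, which in turn rests on the
$L^p$-estimates of~\cite{FM99}.

Two observations make this machinery unnecessary. First, the constraint in
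\eqref{Qeta} tolerates every change of $w$ that is small in $L^1$. We may
therefore discard the large values of a blow-up sequence and repair its mean on
a small set, without ever making it $p$-equiintegrable. This proves (i), with
no assumption on $\Acal$ (Section~\ref{sec:lower}). Second, in (ii) one can
approximate both $u$ and a nearly optimal microstructure by a trigonometric
polynomial \emph{before} imposing the constraint $\Acal_\eps u_\eps=0$. Only
finitely many plane waves then have to be corrected, which is a matter of linear
algebra. Relaxation and dimension reduction are carried out by the same formula
(Section~\ref{sec:upper}).

Several ingredients are borrowed. Localization at Lebesgue points is the blow-up
method of Fonseca and M\"uller~\cite{FM92}, and truncations and cut-offs are
used for the same purpose in~\cite{FM99,KR15}. Two-scale profiles and the
averaging formula \eqref{average} belong to the theory of Nguetseng~\cite{Ngu89}
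and Allaire~\cite{All92}. Fonseca and Kr\"omer~\cite{FK10} developed that theory
for $\Acal$-free fields, and Kreisbeck and Kr\"omer~\cite{KK16} applied
multiscale methods to heterogeneous films with convex energy. Our fast variable
already occurs in the laminates of~\cite{Kro12}. The idea of projecting Fourier
coefficients, and the corrector \eqref{corrector} for in-plane waves, are taken
from the proof of \cite[Proposition~4.1]{KR15}. No result of these papers is
assumed below.

\section{Preliminaries}

\subsection{Notation and standard facts}
We write $x=(x',x_d)$, $p'=p/(p-1)$, and $\|\cdot\|_p$ for the $L^p$-norm.
The space $W^{-1,p}$ is the dual of $W^{1,p'}_0$. Trigonometric polynomials have
integer frequencies and take real (scalar or vector) values. Adding a constant
to $f$ and changing it for a null set of $x$, we assume from now on that
$f(x,\cdot)$ is continuous and
\begin{equation}\label{normal}
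  c|v|^p\le f(x,v)\le C(1+|v|^p)\qquad\text{for all $x$ and $v$.}
\end{equation}
We use three standard facts.
\begin{itemize}
\item[(F1)] The Fej\'er means of a function in $L^p(\T^d)$, or in $C(\T^d)$,
are trigonometric polynomials that converge to it in the respective norm. Being
convolutions with kernels of integral one, they preserve the mean and every
homogeneous linear differential equation with constant coefficients on $\T^d$.
\item[(F2)] An integral functional with a Carath\'eodory integrand satisfying
\eqref{normal}, on a set of finite measure, is continuous in the $L^p$-norm.
This follows from dominated convergence along subsequences.
\item[(F3)] Let $K$ be a compact metric space and let
$h\colon\Omega_1\times K\to\R$ be a Carath\'eodory function with
$\max_K|h(x,\cdot)|$ integrable. Then $h\in L^1(\Omega_1;C(K))$, a space in
which simple functions are dense, and for a.e.\ $a\in\Omega_1$,
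\[
  \lim_{n\to\infty}\int_Q\max_{s\in K}|h(a+y/n,s)-h(a,s)|\dd y=0 .
\]
The limit holds at every common Lebesgue point of the functions
$x\mapsto\max_K|h(x,\cdot)-\varphi|$, where $\varphi$ runs through a countable
dense subset of $C(K)$.
\end{itemize}

\subsection{The assumptions on $\Acal$}\label{sec:ass}
The symbols of $\Acal$ and $\Acal_0$ are
\[
  \Abb(\xi)=\sum_{k=1}^d\xi_kA^{(k)},\qquad
  \Abb_0(\xi)=(I-\Pi)\Abb(\xi',0)+\xi_dA^{(d)} .
\]
Let $B$ denote the Moore--Penrose pseudoinverse of $A^{(d)}$.

\begin{assumption}\label{A1}
The matrices $\Abb(\xi)$, $\xi\in\R^d\setminus\{0\}$, all have the same rank $r$.
\end{assumption}
\begin{assumption}\label{A2}
The non-zero rows of $A^{(d)}$ are linearly independent.
\end{assumption}
\begin{assumption}\label{A3}
Each $u\in\Ucal_0$ is a limit in $L^p(\Omega_1;\R^m)$ of fields
$\bar u\in L^p(\T^d;\R^m)$ with $\Acal_0\bar u=0$ in $\T^d$.
\end{assumption}
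\begin{assumption}\label{A4}
$A^{(k)}BA^{(j)}=-A^{(j)}BA^{(k)}$ for $1\le j,k\le d-1$.
\end{assumption}

Let $\Pbb(\xi)$ be the orthogonal projection onto $\ker\Abb(\xi)$, for
$\xi\in\R^d$. Clearly $\Pbb(t\xi)=\Pbb(\xi)$ for $t\ne0$. Under~\ref{A1},
\begin{equation}\label{Pcont}
  \Pbb\text{ is continuous on }\R^d\setminus\{0\}.
\end{equation}
Indeed, let $R(\xi)$ consist of $r$ rows of $\Abb(\xi)$ that are independent at
a given $\xi_0\neq0$. Near $\xi_0$ they stay independent, so they span the row
space of $\Abb(\xi)$, and $\Pbb=I-R^T(RR^T)^{-1}R$.

The matrix $A^{(d)}B$ is the orthogonal projection onto the range of $A^{(d)}$.
By~\ref{A2}, this is the range of $\Pi$. Together with~\ref{A4} we obtain
\begin{equation}\label{algebra}
  A^{(d)}B=\Pi,\qquad\text{and}\qquad
  \Abb(\xi)B\Abb(\xi)=0\quad\text{if }\xi_d=0 .
\end{equation}

\subsection{The envelopes}
Let $\Acal_0^T$ be obtained from $\Acal_0$ by transposing its coefficients.
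For $w\in L^1(Q;\R^m)$, the norm in \eqref{Qeta} is
\begin{equation}\label{norm}
  \|\Acal_0w\|_{W^{-1,1}(\T^d)}
  =\sup_{\varphi\in\Phi}\Bigl|\int_Qw\cdot\Acal_0^T\varphi\dd y\Bigr|,
\end{equation}
where $\Phi$ is the unit ball of $W^{1,\infty}(\T^d;\R^l)$. (In~\cite{KR15} the
test space is written $W^{1,\infty}_0(\T^d;\R^l)$. Any restriction on the test
functions can only decrease $\Qcal^\infty_{\Acal_0}f$, so our proof covers every
reading of the subscript.)

The integral in \eqref{QA} and \eqref{Qeta} is continuous under uniform
convergence of $w$, and every subset of $C(\T^d;\R^m)$ is separable. Each
infimum can thus be restricted to a countable set independent of $(x,v)$. The
supremum over $\eta$ can be restricted to $\N$ by monotonicity. Hence all
envelopes, evaluated at $(x,u(x))$ with $u\in L^p(\Omega_1;\R^m)$, are measurable
in $x$; they lie between $0$ and $f(x,u(x))$. By (F1) we can moreover fix
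$\Acal$-free trigonometric polynomials $q_1,q_2,\dots$ of mean zero such that
\begin{equation}\label{countable}
  \Qcal_\Acal f(x,v)=\inf_{i\in\N}\int_Qf(x,v+q_i(y))\dd y
  \qquad\text{for all $x$ and $v$.}
\end{equation}

\section{Proof of the lower bound}\label{sec:lower}

We measure the failure of a field to be a test field by the seminorm
\[
  N(w)=\|\Acal_0w\|_{W^{-1,1}(\T^d)}+\Bigl|\int_Qw\dd y\Bigr| .
\]
By \eqref{norm}, $N(w)$ is bounded by a constant multiple of $\|w\|_1$.

\subsection{Approximate test fields}
The first lemma shows that we need not arrange periodicity, and the second that
we need not arrange smoothness or an exactly vanishing mean.

\begin{lemma}\label{periodic}
If $z_j\weakly0$ in $L^p(Q;\R^m)$ and $\Acal_0z_j\to0$ in $W^{-1,p}(Q;\R^l)$,
then $N(z_j)\to0$.
\end{lemma}

\begin{proof}
The means of $z_j$ tend to zero. For $\chi\in C_c^\infty(Q)$ and
$\varphi\in\Phi$, the product rule gives
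\[
  \int_Qz_j\cdot\Acal_0^T\varphi
  =\int_Qz_j\cdot\Acal_0^T(\chi\varphi)
  -\int_Qz_j\cdot\Abb_0(\nabla\chi)^T\varphi
  +\int_Q(1-\chi)\,z_j\cdot\Acal_0^T\varphi .
\]
Fix $\chi$. The first term tends to zero uniformly in $\varphi$, since
$\chi\Phi$ is bounded in $W_0^{1,p'}(Q;\R^l)$. So does the second, since $\Phi$
is relatively compact in $L^{p'}$ by the Arzel\`a--Ascoli theorem, and weak
convergence is uniform on compact sets of test functions. The third term is at
most $\|1-\chi\|_{p'}$ times a constant independent of $j$, $\varphi$ and
$\chi$. This can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{test}
Let $(w_k)$ be bounded in $L^p(Q;\R^m)$ with $N(w_k)\to0$. Then, for all
$a\in\Omega_1$ and $v\in\R^m$,
\[
  \Qcal^\infty_{\Acal_0}f(a,v)\le\liminf_{k\to\infty}\int_Qf(a,v+w_k)\dd y .
\]
\end{lemma}

\begin{proof}
The means $\mu_k=\int_Qw_k\dd y$ tend to zero. By Chebyshev's inequality there
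is an $L$ such that $\{|w_k|\le L\}$ has measure at least $1/2$ for all $k$. For
large $k$, choose a subset $S_k$ of it with measure $|\mu_k|$ and put
$\tilde w_k=w_k-\mathbf 1_{S_k}\mu_k/|\mu_k|$ (or $\tilde w_k=w_k$ if
$\mu_k=0$). Then $\tilde w_k$ has mean zero and
$\|\tilde w_k-w_k\|_1=|\mu_k|$, so $N(\tilde w_k)\to0$.

Fix $\eta>0$. Once $N(\tilde w_k)<1/\eta$, all Fej\'er means of $\tilde w_k$ of
high enough order compete in \eqref{Qeta}. By (F1) and (F2),
\[
  \Qcal^\eta_{\Acal_0}f(a,v)\le\int_Qf(a,v+\tilde w_k)\dd y
  \le\int_Qf(a,v+w_k)\dd y+|\mu_k|\max_{|s|\le L+1}f(a,v+s).
\]
Let $k\to\infty$ and then $\eta\to\infty$.
\end{proof}

\subsection{The liminf inequality}

\begin{proof}[Proof of Theorem~\ref{main}\,(i)]
Multiplying $\Acal_{\eps_j}u_j=0$ by the matrix $I-\Pi+\eps_j\Pi$ gives
\begin{equation}\label{A0uj}
  \Acal_0u_j=-\eps_j\Pi\Acal'u_j\to0\qquad\text{in }W^{-1,p}(\Omega_1;\R^l),
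\end{equation}
because $(u_j)$ is bounded in $L^p$. In particular, $u\in\Ucal_0$.

\step{Step 1: Reduction to a pointwise inequality.}
Let $e_j=f(\cdot,u_j)\ge0$, extended by zero to $\R^d$, and put
\[
  \rho(a)=\liminf_{n\to\infty}\,\liminf_{j\to\infty}\int_Qe_j(a+y/n)\dd y .
\]
Integrating $\int_Qe_j(a+y/n)\dd y$ over $a\in\R^d$ yields $F_{\eps_j}[u_j]$.
Two applications of Fatou's lemma therefore give
\[
  \int_{\Omega_1}\rho\dd a\le\liminf_{j\to\infty}F_{\eps_j}[u_j]<\infty .
\]
It remains to show that $\Qcal^\infty_{\Acal_0}f(a,u(a))\le\rho(a)$ for
a.e.\ $a\in\Omega_1$.

\step{Step 2: Blow-up.}
Set $g(x,s)=f(x,u(x)+s)$. Fix $a\in\Omega_1$ such that $\rho(a)<\infty$ and the
limit in (F3) holds for $g$ on every ball $K=\{|s|\le k\}$, $k\in\N$. Almost
every $a$ qualifies. Given $k$, choose $n=n(k)$ such that
$a+Q/n\subset\Omega_1$,
\begin{equation}\label{freeze}
  \int_Q\max_{|s|\le k}|g(a+y/n,s)-g(a,s)|\dd y<\frac1k,
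\end{equation}
and $\liminf_j\int_Qe_j(a+y/n)\dd y<\rho(a)+1/k$. For this fixed $n$, the fields
$y\mapsto(u_j-u)(a+y/n)$ satisfy the hypotheses of Lemma~\ref{periodic}, by
\eqref{A0uj}. So one of them, which we call $z_k$, satisfies
\begin{equation}\label{choice}
  N(z_k)<\frac1k,\qquad\int_Qg(a+y/n,z_k(y))\dd y<\rho(a)+\frac1k .
\end{equation}
By \eqref{normal} we have $c|s|^p\le2^{p}(g(x,s)+g(x,0))$. Hence \eqref{freeze}
and \eqref{choice} imply
\[
  \|z_k\|_p^p\le M:=2^pc^{-1}\bigl(\rho(a)+g(a,0)+2\bigr)\qquad\text{for all }k.
\]

\step{Step 3: Truncation.}
Let $w_k=z_k\mathbf 1_{\{|z_k|\le k\}}$. Then $\|w_k\|_p^p\le M$ and
$\|w_k-z_k\|_1\le Mk^{1-p}$, so $N(w_k)\to0$. The set $\{|z_k|>k\}$ has measure
at most $Mk^{-p}$. Using \eqref{freeze}, \eqref{choice} and $g\ge0$, we find
\[
  \int_Qg(a,w_k)\dd y
  \le\int_{\{|z_k|\le k\}}g(a,z_k)\dd y+\frac{Mg(a,0)}{k^p}
  \le\rho(a)+\frac2k+\frac{Mg(a,0)}{k^p}.
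\]
Lemma~\ref{test} with $v=u(a)$ now gives
$\Qcal^\infty_{\Acal_0}f(a,u(a))\le\rho(a)$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We describe a field together with its microstructure by a function
$V\in L^p(\Omega_1\times Q;\R^m)$, and write
\[
  \overline V(x)=\int_QV(x,y)\dd y,\qquad
  J[V]=\int_{\Omega_1}\int_Qf(x,V(x,y))\dd y\dd x .
\]
Call $V$ a \emph{profile} if it is a trigonometric polynomial on
$\T^d\times\T^d$ such that $V(x,\cdot)$ is $\Acal$-free for every $x$ and
$\overline V$ is $\Acal_0$-free in $\T^d$. We first show that every profile is
attained, and then that nearly optimal profiles exist.

\begin{proposition}\label{waves}
Assume \ref{A1}, \ref{A2} and \ref{A4}. For every profile $V$ there are fields
$u_\eps\in\Ucal_\eps$ with $u_\eps\weakly\overline V$ in $L^p(\Omega_1;\R^m)$
and $F_\eps[u_\eps]\to J[V]$ as $\eps\downarrow0$.
\end{proposition}

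\begin{proof}
We use the fast variable $T_\eps x=(x'/\eps^2,x_d/\eps)$, for which
\begin{equation}\label{chain}
  \Acal_\eps(v\circ T_\eps)=\eps^{-2}(\Acal v)\circ T_\eps .
\end{equation}
We shall construct smooth fields $u_\eps$ on $\R^d$ such that
\begin{equation}\label{goal}
  \Acal_\eps u_\eps=0\qquad\text{and}\qquad
  \sup_{x\in\Omega_1}|u_\eps(x)-V(x,T_\eps x)|\to0 .
\end{equation}
These conditions are preserved under finite sums and real parts. In Steps~1
and~2 we may therefore replace $V$ by a single one of its Fourier modes,
\[
  b\,\ee^{2\pi\ii(\xi\cdot x+\zeta\cdot y)},\qquad
  b\in\mathbb C^m,\quad\xi,\zeta\in\Z^d .
\]
The definition of a profile says that $\Abb(\zeta)b=0$, and that
$\Abb_0(\xi)b=0$ if $\zeta=0$.

\step{Step 1: Waves with $\zeta\ne0$ or $\xi_d\ne0$.}
Put
\[
  \kappa_\eps=\zeta+(\eps^2\xi',\eps\xi_d),\qquad
  u_\eps(x)=\Pbb(\kappa_\eps)b\;\ee^{2\pi\ii\kappa_\eps\cdot T_\eps x}.
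\]
This field is $\Acal_\eps$-free by \eqref{chain}. Since
$\kappa_\eps\cdot T_\eps x=\xi\cdot x+\zeta\cdot T_\eps x$, we only need
$\Pbb(\kappa_\eps)b\to b$. If $\zeta\ne0$, then \eqref{Pcont} gives
$\Pbb(\kappa_\eps)b\to\Pbb(\zeta)b=b$. If $\zeta=0$ and $\xi_d\ne0$, then
$\Abb(0,\xi_d)b=\Pi\Abb_0(\xi)b=0$, and \eqref{Pcont} gives
\[
  \Pbb(\kappa_\eps)b=\Pbb(\eps\xi',\xi_d)b\to\Pbb(0,\xi_d)b=b .
\]

\step{Step 2: Waves with $\zeta=0$ and $\xi_d=0$.}
Put
\begin{equation}\label{corrector}
  u_\eps(x)=\bigl(b-2\pi\ii\,\eps x_d\,B\Abb(\xi)b\bigr)\ee^{2\pi\ii\xi\cdot x}.
\end{equation}
The correction is of order $\eps$, uniformly on $\Omega_1$. By \eqref{algebra},
\[
  \Acal'u_\eps=2\pi\ii\,\Abb(\xi)b\,\ee^{2\pi\ii\xi\cdot x},\qquad
  \eps^{-1}A^{(d)}\partial_du_\eps
  =-2\pi\ii\,\Pi\Abb(\xi)b\,\ee^{2\pi\ii\xi\cdot x}.
\]
The sum vanishes because $(I-\Pi)\Abb(\xi)b=\Abb_0(\xi)b=0$. This proves
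\eqref{goal}.

\step{Step 3: Averaging.}
For every $h\in L^1(\Omega_1;C(\T^d))$,
\begin{equation}\label{average}
  \int_{\Omega_1}h(x,T_\eps x)\dd x\to\int_{\Omega_1}\int_Qh(x,y)\dd y\dd x .
\end{equation}
Both sides are linear in $h$ and bounded by its norm. By (F1) and (F3) it thus
suffices to take $h(x,y)=\mathbf 1_E(x)\ee^{2\pi\ii\zeta\cdot y}$ with
$E\subset\Omega_1$ measurable and $\zeta\in\Z^d$. For $\zeta=0$ the two sides
agree. Otherwise $|T_\eps\zeta|\to\infty$, and \eqref{average} is the
Riemann--Lebesgue lemma.

Taking $h(x,y)=\psi(x)\cdot V(x,y)$ with $\psi\in L^{p'}(\Omega_1;\R^m)$ and
using \eqref{goal}, we get $u_\eps\weakly\overline V$. Next, by \eqref{goal} and
the uniform continuity of $f(x,\cdot)$ on bounded sets,
\[
  f(x,u_\eps(x))-f(x,V(x,T_\eps x))\to0\qquad\text{for every }x\in\Omega_1 .
\]
These differences are uniformly bounded for small $\eps$, so their integrals
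tend to zero. Now \eqref{average} with $h(x,y)=f(x,V(x,y))$ gives
$F_\eps[u_\eps]\to J[V]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(ii)]
Let $u\in\Ucal_0$.

\step{Step 1: A nearly optimal profile.}
Let $\delta>0$. The functions $h_i(x)=\int_Qf(x,u(x)+q_i(y))\dd y$ are
integrable, and by \eqref{countable} the minima $\min_{i\le n}h_i$ decrease to
$\Qcal_\Acal f(\cdot,u)$. Choose $n$ with
$\int_{\Omega_1}\min_{i\le n}h_i\dd x<F_0[u]+\delta$. Partition $\Omega_1$ into
measurable sets $E_1,\dots,E_n$ such that $h_i$ attains this minimum on $E_i$.
Then
\[
  W(x,y)=u(x)+\sum_{i=1}^n\mathbf 1_{E_i}(x)\,q_i(y)
  \qquad\text{satisfies}\qquad J[W]<F_0[u]+\delta .
\]
By~\ref{A3} and (F1), we can approximate $u$ in $L^p(\Omega_1;\R^m)$ by
$\Acal_0$-free trigonometric polynomials $t$. By (F1), we can approximate each
$\mathbf 1_{E_i}$ in $L^p(\Omega_1)$ by scalar trigonometric polynomials
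$\theta_i$. For any such choice,
\[
  V(x,y)=t(x)+\sum_{i=1}^n\theta_i(x)\,q_i(y)
\]
is a profile with $\overline V=t$, and these profiles approximate $W$ in
$L^p(\Omega_1\times Q;\R^m)$. By (F2), one of them satisfies
\begin{equation}\label{optimal}
  \|\overline V-u\|_p<\delta,\qquad J[V]<F_0[u]+\delta .
\end{equation}

\step{Step 2: Choice of the sequence.}
Let $(\psi_i)$ be dense in the unit ball of $L^{p'}(\Omega_1;\R^m)$, and put
$D(v)=\sum_{i\ge1}2^{-i}|\int_{\Omega_1}v\cdot\psi_i\dd x|$. Then
$D(v)\le\|v\|_p$, and the norm $D$ metrizes weak convergence on bounded sets.
Consider
\[
  \gamma(\eps)=\inf_{v\in\Ucal_\eps}
  \Bigl(D(v-u)+\bigl(F_\eps[v]-F_0[u]\bigr)^+\Bigr),
\]
which is finite since $0\in\Ucal_\eps$. Proposition~\ref{waves} and
\eqref{optimal} give $\limsup_{\eps\downarrow0}\gamma(\eps)\le2\delta$ for every
$\delta>0$, so $\gamma(\eps)\to0$. Choose $u_j\in\Ucal_{\eps_j}$ attaining
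$\gamma(\eps_j)$ up to $1/j$. Then $\limsup_jF_{\eps_j}[u_j]\le F_0[u]$ and
$D(u_j-u)\to0$. By \eqref{normal} the sequence $(u_j)$ is bounded in $L^p$, and
hence $u_j\weakly u$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{main}]
Suppose $\Qcal_\Acal f=\Qcal^\infty_{\Acal_0}f$. If $u_j\weakly u$ and
$\liminf_jF_{\eps_j}[u_j]<\infty$, apply (i) to a subsequence of finite energy
that realizes this lower limit. It gives $F_0[u]\le\liminf_jF_{\eps_j}[u_j]$.
Part (ii) provides a recovery sequence for $u\in\Ucal_0$, and the constant
sequence serves for $u\notin\Ucal_0$. This is sequential $\Gamma$-convergence.
On a Banach space with separable dual it is equivalent to $\Gamma$-convergence
in the weak topology, provided the functionals have a common lower bound that
tends to infinity with the norm \cite[Proposition~8.10]{DM93}. Here
$c\|u\|_p^p$ is such a bound.
\end{proof}

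\end{document}
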